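# Equilibrium Shapes of Electrostatically Bent Lipid Bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bilayer whose faces differ in charge or screening prefers to curve. Its preferred radius is usually calculated by assuming a sphere or a tube. Here the free energy per area is minimized over shapes, using nonlinear Poisson–Boltzmann theory with coupled leaflets, any neutral surfaces, and arbitrary salt mixtures on the two sides. Under explicit inequalities, which are verified at physiological charge and salt, a round vesicle of one definite radius is the unique minimizer among closed or periodic membranes of every topology. For tubes, quadratic curvature elasticity cannot distinguish the cylinder from a family of pearled shapes. We prove that electrostatics selects the cylinder among all surfaces of zero Euler characteristic whose radii of curvature exceed a fixed length. The excess energy of a competitor is bounded below by its squared Gaussian curvature, with a modulus determined by the flat membrane. In a narrow window of the Gaussian modulus, the cylinder is optimal in this class with no restriction on topology.

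Keywords: membrane curvature, Poisson–Boltzmann equation, vesicles, tubules, pearling, variational bounds.

## INTRODUCTION

Traffic between organelles is carried by small vesicles and by tubules of similar width. Chou, Jarić and Siggia (1997), hereafter CJS, showed that unequal leaflet charges or unequal electrolytes can produce curvatures on this scale. They expanded the Poisson–Boltzmann free energy per area of a tube as $C_0+C_1/R+\cdots$ and balanced $C_1$ against the bending stiffness. The geometry was prescribed, and the determination of the shape was expressly set aside.

Most related work also prescribes the geometry or expands in curvature. The electrostatic elastic constants are known in linear theory near general surfaces (Duplantier et al., 1990) and in nonlinear theory (Lekkerkerker, 1989, 1990; Mitchell and Ninham, 1989; Winterhalter and Helfrich, 1992; Kumaran, 2001). Bossa et al. (2018) extended them to general equations of state. Khunpetch et al. (2022) treated spheres with regulated charge, and Lyu and Lin (2025) proved boundary-layer expansions in a fixed smooth domain. Nguyen et al. (2005) analyzed small undulations of a tense tube in Debye–Hückel theory. The closest global results we know concern the Willmore energy with a weak unscreened repulsion, for which balls are minimizers (Goldman et al., 2018, 2024).

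The elastic constants do not settle the shape, for two reasons. First, a competing membrane may have narrow necks or nearby sheets, where the expansion fails. Second, at quadratic order the optimal cylinder has the same energy per area as every Delaunay unduloid of the same mean curvature (Deuling and Helfrich, 1977). Phenomenological fourth-order terms are known to favor tubes (Fournier and Galatola, 1997; Sischka et al., 2024). To our knowledge, the shape selected by the full Poisson–Boltzmann energy has not been established.

We address both points in the reservoir model of CJS. The next section derives a lower bound on the free energy of an arbitrary surface. The Results give two theorems, one for vesicles and one for tubes. The longer estimates are in the Appendices.

## ELECTROSTATICS

Energies are in units of $k_BT$, charges in units of the elementary charge, and potentials in the corresponding thermal unit. The permittivity $\epsilon$ equals $\epsilon_w=1/(4\pi\ell_B)$ in water, where $\ell_B$ is the Bjerrum length, and $\epsilon_\ell>0$ in the lipid.

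The midplane $S$ is a smooth embedded surface, possibly disconnected. It is either closed or periodic with compact quotient. In the periodic case all integrals are per cell. The surface separates a $+$ solution from a $-$ solution, and the normal $n$ points into the first. Let $z$ be the signed distance from $S$. The lipid fills $|z|<h$ and does not overlap itself, meaning that $(x,z)\mapsto x+zn(x)$ embeds $S\times[-h,h]$.

With principal curvatures $c_1,c_2$, the area element at height $z$ is $w(z)\,dA$, where

$$w(z)=1+Jz+Kz^2,\qquad J=2H=c_1+c_2,\qquad K=c_1c_2. \tag{1}$$

For $\rho\ge h$, let $\mathcal S_\rho$ be the class of such surfaces with $|c_i|<1/\rho$. The class $\mathcal S_h$ contains all of them.

Each leaflet carries charge $\sigma_\pm$ per unit area of its neutral surface $z=\delta_\pm$, where $0\le\pm\delta_\pm\le h$. The charge itself sits at $z=\pm h$. The two ensembles of CJS are $\delta_\pm=0$ and $\delta_\pm=\pm h$. We take $\sigma_\pm\le0$, not both zero.

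The solutions exchange ions with neutral, equiosmolar reservoirs, with concentrations $n_i^\pm$ and valences $\nu_i$. Put

$$U(\psi)=\sum_i n_i^\pm\left(e^{-\nu_i\psi}-1\right)$$

in the two solutions, and $U=0$ in the lipid. Then $U(0)=U'(0)=0$. Since ions of both signs are present, there is a $\kappa>0$ with $U''\ge\epsilon_w\kappa^2$ in both solutions. For equal monovalent salts, $\kappa$ is the inverse Debye length.

The total free energy is

$$G[S]=\int_S\left(\tfrac12kJ^2+\bar kK\right)dA+\max_\psi\left\{\sum_\pm\int_S\sigma_\pm w(\delta_\pm)\,\psi(x\pm hn)\,dA-\int\left[\tfrac12\epsilon|\nabla\psi|^2+U(\psi)\right]d^3r\right\}, \tag{2}$$

where $k>0$ and $\bar k$ are the mechanical moduli. The functional in braces is the one used by CJS. It is strictly concave, and its maximizer solves the Poisson–Boltzmann equation. We minimize $G/A$, where $A$ is the midplane area.

### Trial Potentials on Parallel Surfaces

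Because Eq. 2 contains a maximum, every trial potential gives a lower bound on $G$. We begin with potentials $\phi(z)$. Trial functions of this kind go back to Payne and Weinberger (1961), and Krejčiřík and Lotoreichik (2017) combined them with the Willmore energy in an eigenvalue problem.

Write $\mathcal E(z)=\frac12\epsilon\phi'^2+U(\phi)\ge0$. Let $I$ be the largest interval about $z=0$ on which $w>0$, and define

$$\Lambda(c_1,c_2;\phi)=\tfrac12kJ^2+\bar kK+\sum_\pm\sigma_\pm w(\delta_\pm)\phi(\pm h)-\int_I w\,\mathcal E\,dz. \tag{3}$$

For $x\in S$, let $(-\ell_-,\ell_+)$ be the largest open interval on which $x$ is a nearest point of $S$ to $x+zn$. We use the following standard properties of these cut distances.

- They are continuous in $x$, and $(-\ell_-,\ell_+)\subset I$.
- The normal segments cover space once, up to a null set, with volume element $w\,dz\,dA$.
- At a finite endpoint of a segment, either $w=0$ or there is a second nearest point of $S$.

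Substituting $\psi=\phi(z)$ in Eq. 2 therefore gives

$$G[S]\ge\int_S\Lambda\,dA+\Delta,\qquad \Delta=\int_S\int_{I\setminus(-\ell_-,\ell_+)}w\,\mathcal E\,dz\,dA\ge0. \tag{4}$$

This holds for every surface, including those whose double layers overlap.

### Planes, Spheres and Cylinders

For these shapes the true potential depends only on $z$. The exact free energies per area of spheres and cylinders are thus

$$g_s(H)=\max_\phi\Lambda(H,H;\phi),\qquad g_c(c)=\max_\phi\Lambda(c,0;\phi). \tag{5}$$

The maximizing profile ends at the center or axis. We continue it to all $z$ by the decaying solution of $\frac12\epsilon_w\phi'^2=U(\phi)$, so that it can be used on any other surface.

Let $\phi_0$ be the planar profile. The coefficients of CJS are $C_0=g_c(0)$ and

$$C_1=\sum_\pm\sigma_\pm\delta_\pm\phi_0(\pm h)-\int z\,\mathcal E_0\,dz. \tag{6}$$

We also need the second moments

$$N[\phi]=\sum_\pm\sigma_\pm\delta_\pm^2\phi(\pm h),\qquad M[\phi]=\int_{-\infty}^\infty z^2\mathcal E\,dz. \tag{7}$$

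For the plane, $N-M$ is the electrostatic Gaussian modulus.

Fix $R_0\ge h+10/\kappa$. Appendix A shows that the profiles of radius at least $R_0$ are negative, decay exponentially with uniform constants, and depend continuously on the curvature. It also gives explicit bounds $0\le N\le N_0$ and $M\le M_0$.

If $\phi_H$ denotes the spherical profile, Eq. 5 implies

$$\Lambda(H',H';\phi_H)-\Lambda(H,H;\phi_H)\le g_s(H')-g_s(H)\le\Lambda(H',H';\phi_{H'})-\Lambda(H,H;\phi_{H'}).$$

Hence $g_s$ is continuously differentiable for $|H|\le1/R_0$, and its derivative may be taken at fixed profile. The same holds for $g_c$.

### Response to Gaussian Curvature

At fixed profile, Eq. 3 is linear in $K$ apart from the endpoints of $I$. Since $\int K\,dA$ is topological, the choice between tubes depends on how the potential relaxes. For a perturbation $\chi\in H^1(\mathbb R)$ of the planar profile, define

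$$a[\chi]=\int\left[\epsilon\chi'^2+U''(\phi_0)\chi^2\right]dz,\qquad b_i[\chi]=\sum_\pm\sigma_\pm\delta_\pm^i\chi(\pm h)-\int z^i\left[\epsilon\phi_0'\chi'+U'(\phi_0)\chi\right]dz,$$

and the modulus

$$k_4=\max_\chi\left(2b_2[\chi]-a[\chi]-b_1[\chi]^2/k\right). \tag{8}$$

The form $a$ is coercive, so the maximum is attained and depends continuously on the parameters. For $\chi$ supported in water, integration by parts gives $b_2=2\epsilon_w\int z\phi_0'\chi\,dz$. This is not identically zero, so $k_4>0$ for every electrolyte and every neutral surface.

If $\Gamma_{ij}$ is the scalar product of $b_i$ and $b_j$ dual to $a$, then

$$k_4=\Gamma_{22}-\frac{\Gamma_{12}^2}{k+\Gamma_{11}}.$$

For uncoupled leaflets ($\epsilon_\ell\to0$), the $\Gamma_{ij}$ reduce to quadratures. On the $+$ side put

$$\chi=\phi_0'y,\qquad p_i(z)=i\int_z^\infty s^{i-1}\mathcal E_0(s)\,ds,\qquad \hat p_i=p_i(h)+(h^i-\delta_+^i)\mathcal E_0(h).$$

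Integration by parts gives $b_i=\hat p_iy(h)+\int p_iy'\,dz$ and $a=\frac12|\mathcal E_0'(h)|y(h)^2+\int\mathcal E_0y'^2dz$. This side therefore contributes

$$\Gamma^+_{ij}=\frac{2\hat p_i\hat p_j}{|\mathcal E_0'(h)|}+\int_h^\infty\frac{p_ip_j}{\mathcal E_0}\,dz. \tag{9}$$

The other side contributes the reflected expression times $(-1)^{i+j}$. In linear theory, $\Gamma_{11}/2$ reproduces the coefficient $C_2$ of CJS in both of their ensembles.

## RESULTS

### Vesicles

**Theorem 1.** *Let $\rho\ge h$ and $R_0\ge\max(\rho,\,h+10/\kappa)$. Suppose there is a constant $B>|C_1|R_0$ such that every spherical profile with $|H|\le1/R_0$ satisfies*

$$2k+\bar k+N-M\ge B,\qquad \bar k+N\le\int_{-\rho}^{\rho}z^2\mathcal E\,dz. \tag{10}$$

*Then there is a curvature $H_*$ between $0$ and $-C_1/B$ such that every $S\in\mathcal S_\rho$ obeys*

$$G[S]\ge g_s(H_*)\,A+B\int_S(H-H_*)^2dA. \tag{11}$$

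*The value $G/A=g_s(H_*)$ is attained only by spheres of curvature $H_*$, or by planes if $C_1=0$. Moreover, $g_s(H_*)\ge C_0-C_1^2/B$.*

*In particular, the conclusion holds for all surfaces, with no curvature restriction, if*

$$\bar k\le-N_0\qquad\text{and}\qquad 2k+\bar k>M_0+|C_1|R_0. \tag{12}$$

*Proof.* Put $\lambda(H;\phi)=\Lambda(H,H;\phi)$. For each profile in the hypothesis and all real $H$,

$$\lambda''=2\left(2k+\bar k+N-\int_{1+Hz>0}z^2\mathcal E\,dz\right)\ge2B.$$

Testing the sphere with the planar profile, and the plane with the spherical profile, gives

$$g_s(H)\ge\lambda(H;\phi_0)\ge C_0+2C_1H+BH^2,$$

$$C_0\ge\lambda(0;\phi_H)\ge g_s(H)-Hg_s'(H)+BH^2.$$

The first line gives the stated lower bound on the energy. Adding the two lines gives

$$Hg_s'(H)\ge2C_1H+2BH^2. \tag{13}$$

Since $g_s'(0)=2C_1$, the derivative vanishes at some $H_*$ between $0$ and $-C_1/B$. Let $\phi_*$ be the corresponding profile. Then $\lambda'(H_*;\phi_*)=0$, and for all $H$,

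$$\lambda(H;\phi_*)\ge g_s(H_*)+B(H-H_*)^2. \tag{14}$$

At a point of an arbitrary surface, put $q=(c_1-c_2)/2$. Then $K=H^2-q^2$ and $w=(1+Hz)^2-q^2z^2$, as in the volume comparison of Heintze and Karcher (1978). Because $1+Hz>0$ on $I$,

$$\Lambda(c_1,c_2;\phi_*)\ge\lambda(H;\phi_*)+q^2\left(\int_Iz^2\mathcal E\,dz-\bar k-N\right). \tag{15}$$

The open interval $I$ contains $[-\rho,\rho]$, and $\mathcal E>0$ in water. By Eq. 10 the last bracket is strictly positive.

Equations 4, 14 and 15 give Eq. 11. A minimizer must have $H=H_*$ and $q=0$ everywhere, so its components are round spheres or planes. Finally, Eq. 12 implies Eq. 10 with $\rho=h$ and $B=2k+\bar k-M_0$. ∎

As an example, take values close to those of CJS for 100 mM monovalent salt:

$$h=2\ \text{nm},\quad \kappa^{-1}=1\ \text{nm},\quad \ell_B=0.7\ \text{nm},\quad \epsilon_\ell/\epsilon_w=1/40,\quad (\sigma_-,\sigma_+)=(-0.25,-0.15)\ \text{nm}^{-2}.$$

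Let $\delta_\pm=\pm\delta$ and $R_0=20$ nm. The closed forms in Appendix A give $M_0<8.4$, $N_0\le4.2(\delta/h)^2$ and $|C_1|<0.32\ \text{nm}^{-1}$. The round vesicle is therefore the exact ground state whenever

$$15-2k\le\bar k\le-4.2\,(\delta/h)^2. \tag{16}$$

For the stiffness $k=12$ used by CJS, this covers $-9\le\bar k\le0$ in the midplane ensemble and $-9\le\bar k\le-4.2$ in the leaflet ensemble.

For gently curved competitors the range is wider. As $\rho$ grows, the second condition in Eq. 10 approaches the requirement that the total Gaussian modulus be negative.

### Tubes

Suppose that $g_c'(c)=0$ with $c\ne0$, and let $\phi$ be the profile of this cylinder. Its radius $R=1/|c|$ does not depend on $\bar k$. Define its total Gaussian modulus, and a dimensionless form of it, by

$$\bar k_R=\bar k+N[\phi]-\int_{1+cz>0}z^2\mathcal E\,dz,\qquad \tau=-\frac{8R^2\bar k_R}{k_4}. \tag{17}$$

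**Theorem 2.** *Let $0<\eta<\frac12$. There are a length $\rho$ and a constant $\mu>0$ with the following property. If $0<|C_1|\le k/(2\rho)$, then $g_c$ has a stationary point $c$, of sign opposite to $C_1$ and with $R>\rho$, for which these statements hold.*

*(a) For any $\bar k$, every $S\in\mathcal S_\rho$ of zero Euler characteristic obeys*

$$G[S]-g_c(c)A\ge\int_S\left[\mu(J-c)^2+\tfrac12(1-\eta)k_4K^2\right]dA. \tag{18}$$

*(b) If $\eta\le\tau\le1-\eta$, every $S\in\mathcal S_\rho$, of any topology, obeys*

$$G[S]-g_c(c)A\ge\mu\int_S\left[(J-c)^2+h^2K^2\right]dA. \tag{19}$$

*(c) If $\tau\ge1+\eta$, some sphere in $\mathcal S_\rho$ has lower free energy per area than the cylinder.*

*The constants $\rho$ and $\mu$ are independent of $\bar k$. They are uniform for $k\ge k_0>0$, and for charges and salt concentrations in any compact set of allowed values.*

The proof is in Appendix B. Because of the uniformity, the condition on $C_1$ is met by weak asymmetry at any fixed stiffness, or by large stiffness at any fixed asymmetry.

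The right sides of Eqs. 18 and 19 vanish only on round cylinders of radius $R$. Part (a) therefore excludes unduloids, helices and tori in $\mathcal S_\rho$. The competitors need not be axisymmetric or close to the cylinder. Their sheets may come arbitrarily near contact, and their necks may be much narrower than $R$, since $\rho$ stays fixed as $R$ grows.

Part (b) gives an interval of $\bar k$, of length $(1-2\eta)k_4/(8R^2)$, in which the tube also beats vesicles and branched networks. Part (c) shows that the lower edge of this interval, $\bar k_R\simeq-k_4/(8R^2)$, is asymptotically exact.

## DISCUSSIONS AND CONCLUSIONS

The two theorems separate the roles of electrostatics and topology. If fission is allowed and Eq. 12 holds, the membrane does best by forming equal, well-separated vesicles. If the topology is that of a tube, the cylinder assumed by CJS is the minimizer under the conditions of Theorem 2. This selection has a fixed sign because the free energy is a maximum over potentials. Allowing the double layers to adjust to the local Gaussian curvature can only raise it.

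For the example above with $k=12$, the linearized form of Eq. 9 gives the estimates $k_4\approx33\,k_BT\,\text{nm}^2$ for $\delta=0$ and $k_4\approx8\,k_BT\,\text{nm}^2$ for $\delta=h$. At $R=40$ nm, the width $k_4/(8R^2)$ is then of order $10^{-3}k_BT$. This suggests that electrostatically induced tubules would usually owe their persistence to the barrier against fission.

Theorem 1 has explicit hypotheses and, in the form of Eq. 12, no restriction on shape. The length $\rho$ in Theorem 2 has not been evaluated, so we do not claim that this theorem covers a particular experimental radius. It also says nothing about necks of molecular width. We have not determined the ground state for positive total Gaussian modulus, or in the gap between the ranges of the two theorems. Both theorems assume free exchange of water and ions with reservoirs. They do not address fixed interior charge, or the pearling at fixed volume and positive tension studied by Nguyen et al. (2005).

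## APPENDIX A

Consider a sphere ($m=2$) or cylinder ($m=1$) of radius $R\ge R_0\ge h+10/\kappa$. The exterior estimates below also apply to both sides of a plane. Let $D_\pm=\mp\epsilon_w\phi'(\pm h)$, evaluated in the water.

**Sign.** By the maximum principle, $\phi$ has the sign of $D_\pm$ in each solution. Gauss's law gives

$$w(\pm h)D_\pm=\sigma_\pm w(\delta_\pm)\pm F,\qquad F=\frac{\epsilon_\ell\,[\phi(-h)-\phi(h)]}{\int_{-h}^hdz/w}. \tag{A1}$$

Suppose the larger surface potential, say $\phi(h)$, were nonnegative. Then $D_+\ge0$ and $F\le0$, which forces $D_+=F=\sigma_+=0$. It follows that $\phi(\pm h)=0$ and $\sigma_-=0$, which is excluded. Hence $\phi<0$ everywhere, and $N\ge0$.

**Decay.** In water, the radial derivative $v=\partial_r\phi$ satisfies

$$v''+\frac mr v'-\frac m{r^2}v=\frac{U''(\phi)}{\epsilon_w}v,\qquad \partial_r\left(U-\tfrac12\epsilon_wv^2\right)=\frac{m\epsilon_wv^2}{r}. \tag{A2}$$

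Let $\phi_L>0$ be the Debye–Hückel solution with screening constant $\kappa$ and surface displacement $|D|$. Let $v_L=|\partial_r\phi_L|$. Since $U''\ge\epsilon_w\kappa^2$, comparison in the first equation gives $|v|\le v_L$. Write $t=|z|-h$.

Outside the membrane, $v_L\le|D|e^{-\kappa t}/\epsilon_w$. Integrating the second equation from infinity gives $\mathcal E\le\epsilon_wv^2$.

Inside, we have at the center

$$|U'(\phi)|=(m+1)\epsilon_w|v'|\le\epsilon_w\kappa^2\phi_L.$$

Strong convexity gives $\epsilon_w\kappa^2|\phi|\le|U'|$ and $2\epsilon_w\kappa^2U\le U'^2$. Thus $|\phi|$ and $U$ at the center are bounded by their Debye–Hückel values. Integrating outward, with Eq. A2 for $U$, yields

$$|\phi|\le\phi_L,\qquad \mathcal E\le\tfrac12\epsilon_w\left(v_L^2+\kappa^2\phi_L^2\right)\le\epsilon_w\kappa^2\phi_L^2.$$

Here $\phi_L=|D|f(\kappa r)/[\epsilon_w\kappa f'(x_0)]$, where $x_0=\kappa(R-h)\ge10$ and $f(x)$ is $I_0(x)$ or $\sinh(x)/x$. Both functions are log-convex with $f(0)=1$, so $f'/f$ and $(\ln f)/x$ increase. At $x=10$ these ratios exceed $0.9$ and $0.7$, respectively. Hence, for $x\le x_0$,

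$$f(x)\le f(x_0)^{x/x_0}\le f(x_0)\,e^{-0.7(x_0-x)}.$$

On the continuation past the center, $\mathcal E=2U$ starts at or below $\epsilon_w\kappa^2\phi_L^2$ and decays at a rate of at least $2\kappa$. On both sides, therefore, and for all $t>0$,

$$|\phi(\pm h)|\le\frac{10|D_\pm|}{9\epsilon_w\kappa},\qquad \mathcal E\le\frac{5D_\pm^2}{4\epsilon_w}\,e^{-7\kappa t/5}. \tag{A3}$$

**Moments.** Put $\gamma=(1-h/R_0)^{-2}$. In the lipid, $1/\gamma\le w\le\gamma$ and $w(\delta_\pm)/w(\pm h)\le\gamma$. Convexity of $1/w$ gives $\int_{-h}^hdz/w\ge2h$. Adding the two equations A1 gives $|D_+|+|D_-|\le\gamma^2|\sigma_++\sigma_-|$. Equations A1 and A3 then imply

$$|F|\le F_0=\frac{5\epsilon_\ell\gamma^2|\sigma_++\sigma_-|}{9\epsilon_w\kappa h},\qquad |D_\pm|\le s_\pm=\gamma\left(|\sigma_\pm|+F_0\right).$$

Since $\mathcal E=F^2/(2\epsilon_\ell w^2)$ in the lipid, we may take

$$N_0=\frac{10}{9\epsilon_w\kappa}\sum_\pm\delta_\pm^2|\sigma_\pm|s_\pm,\qquad M_0=\frac{5(s_+^2+s_-^2)}{4\epsilon_w}\int_0^\infty(h+t)^2e^{-7\kappa t/5}dt+\frac{\gamma^2F_0^2h^3}{3\epsilon_\ell}. \tag{A4}$$

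**Continuity.** Take a convergent sequence of curvatures. These bounds and the radial equation give a subsequence of profiles that converges uniformly, with derivatives converging away from the interfaces and the center. The limit solves the limiting radial problem, whose solution is unique. By Eq. A3 and dominated convergence, all moments converge as well.

**The example.** For the parameters in the Results, $\gamma\approx1.235$. In nm$^{-2}$, $F_0\approx0.0042$, $s_-\approx0.314$ and $s_+\approx0.190$. The integral in Eq. A4 is about $5.63$ nm$^3$. These values give the quoted bounds on $M_0$ and $N_0$.

For monovalent salt, put $\sinh y_\pm=|D_\pm|/(2\epsilon_w\kappa)$. The Gouy–Chapman solution turns Eq. 6 into

$$C_1=\sum_\pm\pm\left\{2|\sigma_\pm\delta_\pm|y_\pm-4\epsilon_w\left[\kappa h(\cosh y_\pm-1)+2\ln\cosh\tfrac12y_\pm\right]\right\}.$$

Equation A1 gives $y_-\approx0.949$ and $y_+\approx0.621$. Thus $C_1$ runs linearly from $0.315$ to $-0.261$ nm$^{-1}$ as $\delta$ goes from $0$ to $h$.

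## APPENDIX B

We prove Theorem 2 in units with $h=1$. The symbol $o(1)$ denotes a quantity that tends to zero as $\rho\to\infty$, uniformly in $S\in\mathcal S_\rho$ and $|c|<1/\rho$. Constants $C$ are independent of $S$, $c$ and $\rho$.

All estimates are locally uniform in the charges, the concentrations and $1/k\in[0,1/k_0]$. A finite covering then gives the uniformity stated in the theorem.

**The cylinder.** For $|c|\le1/\rho$ and any of the cylindrical profiles, Eq. A3 gives

$$\partial_c^2\Lambda(c,0;\phi)=k-|c|^{-3}\mathcal E(-1/c)\ge\tfrac23k$$

when $\rho$ is large. The argument leading to Eq. 13 gives $cg_c'(c)\ge C_1c+\frac23kc^2$. Since $g_c'(0)=C_1$, there is a stationary point of sign opposite to $C_1$, with

$$0<|c|\le\frac{3|C_1|}{2k}<\frac1\rho.$$

By exchanging the two sides we may assume $c>0$. Let $\phi$ be the profile of this cylinder, and let $g=g_c(c)$. For a surface $S$, write $\|\cdot\|$ for the $L^2(S)$ norm and put

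$$j=J-c,\qquad X=\|j\|^2+\|K\|^2,\qquad T=\frac{c^2}4\int K\,dA,\qquad T_-=\max(-T,0).$$

Stationarity removes the term linear in $j$ from Eq. 3, leaving

$$\Lambda=g+\tfrac12kj^2+\bar k_RK-E,\qquad E=\int_Iw\,\mathcal E\,dz-\int_{-R}^\infty w\,\mathcal E\,dz. \tag{B1}$$

**Step 1: the endpoint error.** We claim that, pointwise,

$$|E|\le o(1)\,t^2,\qquad t^2=j^2+K^2. \tag{B2}$$

Order the curvatures so that $|c_1|\ge|c_2|$, and put $\omega=\max(|c_1|,c)<1/\rho$. The two ranges of integration differ only where $|z|\ge1/\omega$, so $|E|\le Ce^{-\kappa/(2\omega)}$. This proves Eq. B2 if $t\ge\omega^3$.

If $t<\omega^3$, then $|c_2|<\omega^{3/2}$ and $|c_1-c|<2\omega^{3/2}$. For large $\rho$, both $c_1$ and $c$ therefore lie in $[\omega/2,\omega]$. It follows that $|c_2|\le2t/\omega$ and $|c_1-c|\le3t/\omega$.

The left endpoints $-1/c_1$ and $-1/c$ differ by at most $12t/\omega^3$, and $|w|\le24t/\omega^2$ between them. This part of $E$ is at most $Ct^2\omega^{-5}e^{-\kappa/\omega}$.

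The right endpoint of $I$, if finite, is $1/|c_2|\ge\frac12t^{-2/3}$. It contributes at most $C\exp(-\kappa t^{-2/3}/4)$. Since $t<\rho^{-3}$, both contributions are $o(1)t^2$.

**Step 2: smoothing the Gaussian curvature.** We would like to add $K(x)\chi(z)$ to the trial potential, but $\nabla K$ is uncontrolled. We construct instead a Lipschitz function $u$ on $S$ with

$$|u|\le\rho^{-2},\qquad \|u-K\|\le3\|j\|/\rho,\qquad \|\nabla u\|^2\le o(1)(X+T_-). \tag{B3}$$

The construction also gives

$$T\le\|K\|^2+o(1)X. \tag{B4}$$

Let $Q$ be the traceless second fundamental form. Then $K=\frac14J^2-\frac12|Q|^2$ and $|Q|\le\sqrt2/\rho$. The Codazzi equation reads $\operatorname{div}Q=\frac12\nabla j$.

For a tangent field $V$, let $\mathcal LV$ be the symmetric traceless part of $\nabla V$. On a compact surface, commuting covariant derivatives gives the Bochner identities

$$\|\nabla V\|^2=2\|\mathcal LV\|^2+\int K|V|^2,\qquad \|\nabla P\|^2=2\|\operatorname{div}P\|^2-2\int K|P|^2. \tag{B5}$$

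The second holds for every symmetric traceless tensor $P$. For $P=Q$ it is an integrated identity of the type introduced by Simons (1968).

Since $K\le\rho^{-2}$, the first identity gives

$$\|\operatorname{div}V\|^2\le2\|\nabla V\|^2\le4\left(\|\mathcal LV\|^2+\rho^{-2}\|V\|^2\right). \tag{B6}$$

By the Lax–Milgram theorem and elliptic regularity, there is a smooth $V$ such that, for all tangent fields $W$,

$$\int\left(\mathcal LV\cdot\mathcal LW+\rho^{-2}V\cdot W\right)=\int Q\cdot\mathcal LW=\frac12\int j\operatorname{div}W.$$

Set $P=Q-\mathcal LV$, so that $\operatorname{div}P=-\rho^{-2}V$. Taking $W=V$ and using Eq. B6 gives

$$\|P-Q\|^2+\rho^2\|\operatorname{div}P\|^2\le\|j\|^2. \tag{B7}$$

Next, write

$$\tfrac14c^2-\tfrac12|P|^2=K-\tfrac14(J+c)j-Q\cdot(P-Q)-\tfrac12|P-Q|^2.$$

Multiply by $K$ and integrate. The second identity in Eq. B5, together with Eq. B7, gives

$$\tfrac14\|\nabla P\|^2+T=\tfrac12\|\operatorname{div}P\|^2+\int K\left(\tfrac14c^2-\tfrac12|P|^2\right)\le\|K\|^2+CX/\rho. \tag{B8}$$

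This proves Eq. B4. Now define

$$u=\tfrac14c^2-\min\left(\tfrac12|P|^2,\rho^{-2}\right).$$

As a function of $P$, the minimum has Lipschitz constant $\sqrt2/\rho$, and it equals $\frac12|Q|^2$ at $P=Q$. Hence

$$|u-K|\le\frac{3|j|}{4\rho}+\frac{\sqrt2}\rho|P-Q|,\qquad |\nabla u|\le\frac{\sqrt2}\rho|\nabla P|.$$

Equations B7 and B8 now give Eq. B3.

**Step 3: nearby sheets.** Choose a smooth $\chi$, supported in some interval $[-L,L]$ with $L\ge2$, such that

$$2b_2-a-b_1^2/k>\left(1-\tfrac12\eta\right)k_4. \tag{B9}$$

From now on $\chi$ and $L$ are fixed, and $\rho\ge12L$.

Let $Z\subset S$ be the closed set where $\min(\ell_+,\ell_-)\le L$. Let $Z'$ be its intrinsic neighborhood of width $s=1/(16L)$. We show that

$$\Delta\ge\alpha\,|Z'| \tag{B10}$$

for a constant $\alpha>0$, where $|Z'|$ is the area of $Z'$.

Take $x\in Z$, say with $\ell_+(x)\le L$. At the point $p=x+\ell_+n(x)$ we have $w>0$, so $p$ has a second nearest point $x'\in S$. With $d=|x'-x|$,

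$$d\le2L,\qquad (x'-x)\cdot n(x)=\frac{d^2}{2\ell_+}\ge\frac{d^2}{2L}.$$

Also $d\ge1$. Otherwise the chord from $x$ to $x'$ lies within $\frac12$ of $S$ and projects to a path of length at most 2. A geodesic of length at most 2 then joins $x$ to $x'$. Along it, the squared distance to $p$ is strictly convex, because $L+2<\rho$. This is impossible, since that function is stationary at both ends.

If $y\in S$ is within intrinsic distance $s$ of $x$, then

$$(x'-y)\cdot n(y)\ge\frac{d^2}{2L}-2s\ge\frac{3d^2}{8L},\qquad |x'-y|\le\frac{17}{16}d.$$

Thus $|x'-y|^2<4L\,(x'-y)\cdot n(y)$. This places $x'$ inside the ball of radius $2L$ centered at $y+2Ln(y)$, so $\ell_+(y)<2L$.

At every point of $Z'$, the integral defining $\Delta$ therefore includes the range $2L<|z|<3L$ on at least one side. There $w\ge\frac12$, and $\mathcal E$ is close to $\mathcal E_0>0$. This proves Eq. B10.

**Step 4: the improved trial potential.** Put

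$$v=u\,\min\left(1,\operatorname{dist}_S(x,Z)/s\right),\qquad \psi=\phi(z)+\chi(z)v(x).$$

Normal coordinates are one-to-one on the region $x\notin Z$, $|z|<L$. The added term has bounded gradient there and vanishes on the boundary of the region. Extending it by zero gives an admissible trial potential.

Expand Eq. 2 about $\phi(z)$, writing $w=(1+cz)+jz+Kz^2$. In the term linear in $v$, the part proportional to $1+cz$ vanishes by the Poisson–Boltzmann equation for the cylinder. On $[-L,L]$ we have $w=1+o(1)$ and $\phi\to\phi_0$ in $H^1$, while $|v|\le\rho^{-2}$. The added term therefore changes the right side of Eq. 4 by at least

$$\int\left[v(b_1j+b_2K)-\tfrac12av^2\right]dA-C\|\nabla v\|^2-o(1)\left(X+\|v\|^2\right).$$

Now $v=u$ outside $Z'$, and

$$\|\nabla v\|^2\le2\|\nabla u\|^2+C\rho^{-4}|Z'|.$$

Replacing $v$ by $u$ in the integral costs at most $C\rho^{-3}|Z'|$. For large $\rho$, Eq. B10 absorbs both terms proportional to $|Z'|$. Using Eq. B3 to replace $u$ by $K$, and then Eqs. B1 and B2, we obtain

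$$G-gA\ge\bar k_R\int K\,dA+\int\left[\tfrac12kj^2+b_1jK+\left(b_2-\tfrac12a\right)K^2\right]dA-o(1)(X+T_-). \tag{B11}$$

**Step 5: parts (a) and (b).** The quadratic form in Eq. B11 equals

$$\tfrac12k\left(j+b_1K/k\right)^2+\tfrac12\left(2b_2-a-b_1^2/k\right)K^2.$$

By Eq. B9, this is at least $\frac12(1-\eta)k_4K^2+3\mu(j^2+K^2)$ for some $\mu>0$ independent of $\rho$. Also $\bar k_R\int K\,dA=-\frac12k_4\tau T$. For large $\rho$, therefore,

$$G-gA\ge\tfrac12k_4\left[(1-\eta)\|K\|^2-\tau T\right]+2\mu X-o(1)T_-. \tag{B12}$$

If the Euler characteristic is zero, the Gauss–Bonnet theorem gives $T=0$. This proves (a).

Now let $\eta\le\tau\le1-\eta$. If $T\le0$, the term $\frac12k_4\tau T_-$ absorbs the last error. If $T>0$, Eq. B4 shows that the square bracket is at least $-o(1)X$. In both cases $G-gA\ge\mu X$, which proves (b).

**Step 6: part (c).** Let $\chi_*$ attain the maximum in Eq. 8, and put $\theta=-b_1[\chi_*]/k$. Its Euler–Lagrange equation shows that $\chi_*$ also maximizes $\theta b_1+b_2-\frac12a$. Hence

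$$\tfrac12k\theta^2+\max_\chi\left(\theta b_1+b_2-\tfrac12a\right)=\tfrac12k_4. \tag{B13}$$

Take the sphere with $J=c+\theta K$ and $K=\frac14J^2=\frac14c^2(1+o(1))$. It belongs to $\mathcal S_\rho$. Restricting the integral in Eq. 3 to $|z|<R/2$ can only increase $\Lambda$, so it gives an upper bound on $g_s$. On this range $w\ge\frac12$.

Write the profile as $\phi+\xi$. The restricted functional has three parts.

- Its value at $\xi=0$ is $g+\bar k_RK+\frac12k\theta^2K^2+O(e^{-\kappa R/4})$.
- Its linear part is $K(\theta b_1+b_2)[\xi]$, evaluated with $\phi$ on the restricted range, plus boundary terms of size $O(e^{-\kappa R/4})\|\xi\|_{H^1}$.
- Its remainder is at most $-\|\xi\|_{H^1}^2/C$, by strong convexity.

The maximizing $\xi/K$ is therefore bounded in $H^1$. Along any sequence $c\to0$, extract a weak limit $\chi$. After division by $K^2$, the linear terms converge by Eq. A3. The remainder has upper limit at most $-\frac12a[\chi]$, by weak lower semicontinuity on bounded intervals. With Eq. B13 this gives

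$$g_s-g\le\bar k_RK+\tfrac12k_4K^2(1+o(1))=\tfrac18k_4c^2K\,\bigl(1-\tau+o(1)\bigr).$$

The right side is negative for $\tau\ge1+\eta$ and large $\rho$. ∎
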